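# Giant anisotropic diffusion in square lattice potentials: programmable axes and directional locking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that an ac-driven, overdamped Brownian particle on a square lattice can have one principal diffusion coefficient $D_1$ that diverges at low temperature $T$, while the other, $D_2$, vanishes. We prove that this effect exists and determine exactly along which axes it can occur. Any finite list of lattice directions can be programmed into one potential with the full square symmetry. The driving amplitude alone, or the coupling of the particle alone, then selects a direction from the list, and for each of them $D_1\ge e^{c/T}$ and $D_2\le e^{-c/T}$. Conversely, in every smooth, inversion-symmetric lattice potential, exponentially large and anisotropic diffusion locks the fast axis to one of finitely many lattice directions.

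## Introduction

A periodic potential slows down a Brownian particle in thermal equilibrium, exponentially so at low temperatures [1]. External forcing can reverse this trend. In one dimension, a tilt or an ac drive may raise the diffusion coefficient far above its free value [2]. Inertia or self-propulsion may even make it grow as the noise is reduced [3,4].

For overdamped motion in two dimensions, the closest earlier work is that of Speer, Eichhorn and Reimann [5], who simulated a square lattice of Yukawa scatterers under a square-wave drive. They found windows of the amplitude in which $D_1$ grows and $D_2$ decays exponentially in $1/T$. They explained this by rare transitions between two attractors that transport in opposite directions. They also saw the fast axis turn through almost $180^\circ$ as the amplitude varies. These two observations largely concern different amplitudes: where $D_1$ diverges, the fast axis is nearly always the $y$-axis. Indeed, the transporting orbits of that model typically follow $(1,0)$, $(0,1)$ or $(1,1)$ [6].

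Other studies of steering address the mean velocity. Mukhopadhyay and co-workers controlled the directed transport of inertial particles in driven lattices [7]. Under a dc bias, the velocity is known to lock to lattice directions [8]. Rigorous weak-noise results on diffusion cover, among other cases, equilibrium potentials [1], incompressible flows [9] and expanding maps [10]. We know of none for the effect reported in [5].

Here we prove that exponential enhancement, exponential transverse suppression and control of the axis can be had simultaneously, for arbitrarily prescribed lattice directions. We also prove that no other axes are possible.

## Model

With the lattice period, the friction coefficient and Boltzmann's constant set to one, the position $r=(x,y)$ obeys

$$
\dot r=b(r,t)+\sqrt{2T}\,\xi(t),\qquad b(r,t)=A\,e_\alpha\,\mathrm{sign}[\sin\omega t]-Q\nabla U(r). \tag{1}
$$

Here $\xi$ is standard two-dimensional white noise, $e_\alpha=(\cos\alpha,\sin\alpha)$, $A$ is the amplitude and $Q$ the coupling. We write $\tau=\pi/\omega$ for the half-period.

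Throughout, $U$ is smooth, $\mathbb Z^2$-periodic and even. We call it *square symmetric* if it is invariant under the group $G$ of all eight rotations and reflections of the square. A *lattice direction* is an axis spanned by a nonzero vector of $\mathbb Z^2$.

The coefficients of (1) are defined on the space-time torus $M=(\mathbb R^2/\mathbb Z^2)\times(\mathbb R/2\tau\mathbb Z)$. The dynamics is invariant under the involution

$$
\sigma(r,t)=(-r,t+\tau),\qquad b\circ\sigma=-b, \tag{2}
$$

so there is no net current.

## Diffusion matrix

The matrix $D_{ij}=\lim_{t\to\infty}\mathbb E[r_i(t)r_j(t)]/2t$ has eigenvalues $D_1\ge D_2>0$. The eigendirection of $D_1$ is the *fast axis*.

We use the standard representation of $D$ from periodic homogenization [11]. Let $\mathcal L=\partial_t+b\cdot\nabla+T\Delta$. The Fokker–Planck equation has a unique positive solution $\rho$ on $M$ with total mass one. Averages with respect to $\rho$ are written $\langle\cdot\rangle$. Then $\rho\circ\sigma=\rho$, $\langle b\rangle=0$, and

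$$
\langle\mathcal Lf\rangle=0\quad\text{for functions } f \text{ on } M. \tag{3}
$$

For each vector $\nu$ there is a unique $\psi=\psi_\nu$ on $M$ with $\mathcal L\psi=-\nu\cdot b$ and $\langle\psi\rangle=0$. It is linear in $\nu$ and odd under $\sigma$. Both $\rho$ and $\psi$ are continuous, and smooth on each closed half-period.

The function $\chi=\nu\cdot r+\psi$ is a martingale along (1), whence

$$
\nu\cdot D\nu=T\langle|\nabla\chi|^2\rangle. \tag{4}
$$

From now on $|\nu|=1$. Equation (3) with $f=\psi^2$ and the triangle inequality give

$$
K(\nu):=T\langle|\nabla\psi|^2\rangle=\langle\psi\,\nu\cdot b\rangle,\qquad \bigl|\sqrt{K(\nu)}-\sqrt{\nu\cdot D\nu}\bigr|\le\sqrt T. \tag{5}
$$

Rescaling $r$ and $t$ by $T$ turns $\mathcal L$ into an operator with unit diffusion and bounded drift. The interior parabolic gradient estimate [12] therefore yields

$$
\sup|\nabla\chi|\le CT^{-1}S,\qquad S:=1+\sup|\psi|. \tag{6}
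$$

The letter $C$ denotes constants independent of $T$. We write $f\lesssim g$ if $f\le e^{o(1/T)}g$ as $T\to0$.

## Results

Our first result is that the fast axis can be programmed.

**Theorem 1.** *Let $(A_j,Q_j)$, $j=1,\dots,N$, be positive settings whose ratios $f_j=A_j/Q_j$ satisfy $f_1<\dots<f_N$. Let $\alpha\in(0^\circ,45^\circ)$ satisfy*

$$
\cot\alpha<1+f_1/f_N, \tag{7}
$$

*and let $n_1,\dots,n_N$ be arbitrary nonzero vectors in $\mathbb Z^2$. Then there are a square symmetric trigonometric polynomial $U$ and constants $c,\omega_0>0$ with the following property. For every $\omega<\omega_0$ and all sufficiently small $T$, setting $j$ gives*

$$
D_1\ge e^{c/T},\qquad D_2\le e^{-c/T},\qquad \angle(\text{fast axis},n_j)\le e^{-c/T}. \tag{8}
$$

*This persists on an open neighbourhood of each $(A_j,Q_j,\alpha)$ and under $C^2$-small changes of $U$.*

At fixed $Q$, the amplitude alone thus steers the giant diffusion through any finite sequence of lattice directions, with arbitrarily fine angular resolution. At fixed $A$, each of any finite number of particle species is sent along its own prescribed axis. For the angle $\alpha=35^\circ$ of [5], condition (7) allows $f_N/f_1$ up to $2.3$. Any larger range is allowed when $\alpha$ is close enough to $45^\circ$.

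The second result shows that Theorem 1 exhausts the possibilities. It makes no assumption about the noise-free attractors, which may be chaotic or infinite in number.

**Theorem 2.** *Fix $\omega,\Lambda,c>0$. There are a finite set $\mathcal N$ of lattice directions and a $T_0>0$, depending only on these three numbers, with the following property. Let $|A|\le\Lambda$, $\|QU\|_{C^4}\le\Lambda$ and $T<T_0$, with $\alpha$ arbitrary. If*

$$
D_1\ge e^{c/T}\max(1,D_2), \tag{9}
$$

*then the fast axis lies within an angle $e^{-c/(4T)}$ of a member of $\mathcal N$.*

Theorem 2 applies, for example, to the Yukawa lattice of [5] with its singular cores rounded off at any height. At low $T$, a continuous sweep of the amplitude can turn the fast axis from one member of $\mathcal N$ to another only by violating (9) on the way.

To combine the two theorems, fix $U$, $Q$, $\alpha$, $\omega$, $c$ and a bounded range of amplitudes. Call a set of axes *attainable* if, for some such choice, each member is the $T\to0$ limit of the fast axis at an amplitude where (9) holds for all small $T$.

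**Corollary.** *The attainable sets are exactly the finite sets of lattice directions.*

Theorem 1 rests on a criterion that involves only the noise-free motion under a constant force.

**Proposition.** *Suppose the flow of $v=Ae_\alpha-Q\nabla U$ has nondegenerate sinks $a_1,\dots,a_{2q}$, distinct modulo $\mathbb Z^2$. Put $a_{2q+1}=a_1$ and assume:*

- *(H1) the trajectory starting at $-a_k$ converges to $a_{k+1}+m_k$, with $m_k\in\mathbb Z^2$;*
- *(H2) the basins of these sinks and of their lattice translates have a dense union;*
- *(H3) $n:=m_1-m_2+\dots-m_{2q}\ne0$.*

*Then there are $c,\omega_0>0$ such that (8), with $n$ in place of $n_j$, holds for every $\omega<\omega_0$ and all sufficiently small $T$. The same $c$ and $\omega_0$ serve for all systems (1) whose field is sufficiently $C^1$-close to $v$.*

## Discussion

The mechanism behind the Proposition is the one proposed in [5,6]. Under slow driving, the particle settles into a sink during each half-period, and it advances by $n$ every $q$ periods. The $\sigma$-image of this orbit advances by $-n$. Hypothesis (H2) ensures that no other attractor competes with this pair.

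We first turn this picture into estimates, then construct the potential, and finally prove the converse. Auxiliary notation is local to each proof.

### Proof of the Proposition

*Step 1: one half-period.* Given $X=r(0)$, put $X'=-r(\tau)$. By (2), $X\mapsto X'$ defines a Markov chain whose stationary law $P_0$ on the torus is proportional to $\rho(\cdot,0)$. Writing $\chi(X)$ for $\chi(X,0)$, and likewise for $\psi$, we have

$$
\chi(X)=-\mathbb E\,\chi(X'),\qquad 2\tau\,\nu\cdot D\nu=\int\mathrm{Var}[\chi(X')\mid X]\,dP_0. \tag{10}
$$

Let $B_k$ be the closed disc of radius $R$ around $-a_k$. Choose $R<1/(8q)$ so small that these discs are disjoint modulo $\mathbb Z^2$, that $B_k$ lies in the basin of $a_{k+1}+m_k$, and that $\nabla v$ is negative definite on $-B_k$. Let $\mathcal B=\bigcup_kB_k+\mathbb Z^2$.

We claim that there is a $\gamma>0$ such that, for each large $\tau$ and all small $T$:

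- (a) If $X\in B_k$, then with probability at least $1-e^{-2\gamma/T}$ both $X'\in B_{k+1}-m_k$ and $\|\partial X'/\partial X\|\le\frac12$.
- (b) From any $X$, the probability that $X'\in\mathcal B$ is at least $p:=e^{-\gamma/(8T)}$.

For (a), all noise-free trajectories from $B_k$ are within $R/2$ of their sink after some time $t_0$. Apply Gronwall's inequality on $[0,t_0]$ and then on successive unit intervals, where the flow contracts. The noisy path stays within $R$ of the sink on $[t_0,\tau]$, provided the integral of $\sqrt{2T}\xi$ over every interval of length at most one is below a threshold independent of $\tau$. This proviso fails with probability at most $C\tau e^{-3\gamma/T}$, for some $\gamma$ independent of $\tau$. When it holds, $\|\partial X'/\partial X\|$ is exponentially small in $\tau-t_0$.

For (b), use (H2) to choose a finite $\varepsilon$-net of the torus inside the basins. An extra force of size $O(\varepsilon)$, acting for unit time, steers any trajectory onto the net. By the Freidlin–Wentzell lower bound [13], the noise produces such a path, to any fixed accuracy, with probability at least $e^{-C\varepsilon^2/T}$. Fix $\varepsilon$ with $C\varepsilon^2<\gamma/8$. If $\tau$ is large, the particle then reaches a sink and stays within $R$ of it, with probability tending to one.

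Both arguments tolerate a $C^1$-small change of $v$, uniformly in large $\tau$. The remaining steps use only (a), (b) and (H3), so the robustness statement will follow too. From now on $\tau$ is fixed.

Balancing the stationary fluxes into and out of $\mathcal B$ gives $pP_0(\mathcal B^c)\le e^{-2\gamma/T}$. Also, (a) gives $P_0(B_{k+1})\ge(1-o(1))P_0(B_k)$ around the cycle. Hence

$$
P_0(\mathcal B^c)\le e^{-\gamma/T},\qquad P_0(B_k)\to1/(2q). \tag{11}
$$

*Step 2: the shape of $\psi$.* Let $\mathcal E$ stand for any quantity of modulus $\lesssim e^{-\gamma/T}S$. Differentiating the first identity in (10) and using (a) gives

$$
\sup_{\mathcal B}|\nabla\chi|\le\tfrac12\sup_{\mathcal B}|\nabla\chi|+Ce^{-2\gamma/T}\sup|\nabla\chi|.
$$

By (6), $\chi$ is therefore constant on each disc up to $\mathcal E$. The exceptional event in (a) contributes only $\mathcal E$ to $\mathbb E\chi(X')$, by the Cauchy–Schwarz inequality. Thus

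$$
\chi(-a_k)+\chi(-a_{k+1})=\nu\cdot m_k+\mathcal E.
$$

Put $\Psi=\psi(-a_1)$. Taking the alternating sum over $k$, and also iterating the relation, we obtain

$$
\nu\cdot n=\mathcal E,\qquad \psi=(-1)^{k+1}\Psi+O(1)+\mathcal E\quad\text{on }B_k. \tag{12}
$$

Next, $\psi(X)=-\mathbb E\psi(X')+O(1)$. By (b), the number $s=\sup_X|\psi(X)|$ obeys $s\le C+p\sup_{\mathcal B}|\psi|+(1-p)s$. Since $S\le s+C$, (12) yields

$$
S\le2|\Psi|+Ce^{\gamma/(8T)}. \tag{13}
$$

Finally, the conditional variance in (10) is at most $CS^2$ everywhere. On $\mathcal B$ it is $\lesssim e^{-\gamma/T}S^2$, again by (a) and Cauchy–Schwarz. With (11),

$$
\nu\cdot D\nu\lesssim e^{-\gamma/T}S^2. \tag{14}
$$

*Step 3: the slow direction.* Because $\Psi$ is linear in $\nu$, it vanishes for some unit vector $\nu_0$, which may depend on $T$. Then (12)–(14) give

$$
D_2\le\nu_0\cdot D\nu_0\lesssim e^{-3\gamma/(4T)},\qquad|\nu_0\cdot n|\lesssim e^{-7\gamma/(8T)}. \tag{15}
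$$

*Step 4: the fast direction.* Take $\nu=n/|n|$. Now (12) forces $S\gtrsim e^{\gamma/T}$, and (13) then gives $S\le3|\Psi|$.

In the stationary state, the increment $\psi(r(t),t)-\psi(X)$ for $t\le\tau$ has root mean square at most $C(1+\sqrt K)$, by (4) and (5). Evaluating $K=\langle\psi\,\nu\cdot b\rangle$ over a half-period therefore gives

$$
\tau K=\mathbb E\bigl[\psi(X)\,\nu\cdot(r(\tau)-X)\bigr]+O(1+\sqrt K).
$$

For $X\in B_k$, outside the exceptional event, $r(\tau)-X$ is within $2R$ of $a_k+a_{k+1}+m_k$. The $a_k$ cancel in the alternating sum. By (11) and (12), the expectation equals

$$
\frac{\Psi}{2q}\bigl(|n|+\vartheta+o(1)\bigr),\qquad|\vartheta|\le4qR<\tfrac12 .
$$

Hence $|\Psi|\le C(1+K)$, and (5) gives $D_1\gtrsim e^{\gamma/T}$.

The fast unit eigenvector $\nu_1$ satisfies $D_1(\nu_0\cdot\nu_1)^2\le\nu_0\cdot D\nu_0$. By (15), both $\nu_1$ and $n$ are thus orthogonal to $\nu_0$ up to an angle $\lesssim e^{-7\gamma/(8T)}$. This proves (8) with $c=\gamma/2$. ∎

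### Proof of Theorem 1

We start from a potential in which the tilted flow never stops, and insert thin sawtooth traps, like the teeth of a ratchet [14]. The difficulty is that square symmetry forces seven copies of every trap. Neither these copies nor the traps intended for other settings may catch the particle or deflect it appreciably.

*Step 1: the unperturbed flow.* Hypotheses (H1)–(H3) do not depend on the time unit. At setting $j$ we may therefore use the field $F_j-\nabla U$, where $F_j=f_je_\alpha$. Multiplying $U$ by a constant amounts to rescaling all $f_j$ by a common factor. By (7), there is an open interval of factors for which

$$
F_j^x>F_j^y>1,\qquad d_j:=F_j^x-F_j^y<1\qquad\text{for all }j.
$$

Note that $d_1<\dots<d_N$. Put

$$
U_0=-\frac{\cos2\pi x+\cos2\pi y}{2\pi},\qquad H_j=F_j\cdot r-U_0,\qquad v_j=\nabla H_j.
$$

In the coordinates $\theta_x=\int_0^xdx'/(F_j^x-\sin2\pi x')$ and the analogous $\theta_y$, the flow of $v_j$ reads $\dot\theta_x=\dot\theta_y=1$. The two periods are $((F_j^{x,y})^2-1)^{-1/2}$. Their ratio is strictly monotone in $f_j$, so we can make it irrational for all $j$ by excluding countably many factors.

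Every forward trajectory is then dense on the torus. In the plane, the trajectories are the level lines of $z_j=\theta_x-\theta_y$, so $(H_j,z_j)$ are orthogonal coordinates. Moreover,

$$
z_j(r+m)=z_j(r)+\lambda_j(m)\qquad(m\in\mathbb Z^2),
$$

where $\lambda_j$ is additive and injective, with dense range in $\mathbb R$.

*Step 2: admissible trap positions.* For each $j$ there is a nonempty open subset $O_j$ of the triangle $0<y<x<\frac12$ whose points $a$ have two properties:

- (i) The vectors $v_j(a)$ and $v_j(-a)$ are not parallel.
- (ii) For every setting $i$ and every $g\in G$ with $(i,g)\ne(j,\mathrm{id})$, the segment $\Sigma=\{v_i(ga)-\mu\,gv_j(a):0\le\mu\le1\}$ does not contain zero. If $i\ge j$, it contains no vector orthogonal to $gv_j(a)$.

To see this, take $d_N<p_0<1$ and a small $\varepsilon>0$. Choose $a$ with $0<y<x<\frac14$ such that

$$
p:=\nabla U_0(a)=(p_0,\;p_0-d_j-\varepsilon).
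$$

Then $v:=v_j(a)=(\kappa,\kappa+\varepsilon)$ with $\kappa=F_j^x-p_0>0$. The segment $g^{-1}\Sigma$ consists of the vectors $V=g^{-1}F_i-p-\mu v$. There are three cases.

If $g$ is neither the identity nor the exchange $x\leftrightarrow y$, the components of $g^{-1}F_i$ sum to at most $d_i$. Hence $V\cdot v\le\kappa(d_i+d_j-2p_0)+O(\varepsilon)<0$.

If $g$ is the identity or the exchange, and $i\ge j$, then $V\cdot v\ge(g^{-1}F_i-F_j)\cdot v$. The right side equals $(F_i-F_j)\cdot v$ for the identity and exceeds this by $d_i\varepsilon$ for the exchange. It is positive unless $(i,g)=(j,\mathrm{id})$.

If $g$ is the identity or the exchange, and $i<j$, then $V^y-V^x\ge d_j-d_i>0$.

This proves (ii). Property (i) fails only if $p\parallel F_j$, which for given $\varepsilon$ excludes at most one value of $p_0$. Both properties are open conditions on $a$. We shrink the $O_j$ so that they are disjoint.

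*Step 3: the itinerary.* Fix $j$ and drop it from the notation. By (i), the map $a\mapsto(z(a),z(-a))$ is a local diffeomorphism on $O$. Its image contains a square with some centre $(z_0,z_0')$ and half-width $3\delta$.

Since $\lambda$ is injective with dense range, we can write $n=l_1+\dots+l_q$ with $l_i\in\mathbb Z^2$ and $|\lambda(l_i)|<\delta$. By irrationality, there are vectors $m_0\in\mathbb Z^2$ with arbitrarily large $x$-component and $|\lambda(m_0)-z_0'+z_0|<\delta$. Take such an $m_0$ and set

$$
m_{2i-1}=m_0+l_i,\qquad m_{2i}=m_0 .
$$

The alternating sum of these vectors is $n$, as required in (H3).

Choose $\zeta_1,\dots,\zeta_{2q}$ within $\delta$ of $z_0$ and distinct modulo the countable group $\lambda(\mathbb Z^2)$. Put $\zeta_{2q+1}=\zeta_1$, and choose $a_k\in O$ with

$$
z(a_k)=\zeta_k,\qquad z(-a_k)=\zeta_{k+1}+\lambda(m_k).
$$

Then $-a_k$ and $a_{k+1}+m_k$ lie on the same trajectory. The latter point is downstream, because $m_0$ has a large $x$-component. We call the connecting arc *leg $k$*. By the choice of the $\zeta_k$, it meets $\{a_1,\dots,a_{2q}\}+\mathbb Z^2$ only at its endpoint.

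*Step 4: the traps.* For small $\eta>0$, let $\beta$ be a smooth odd function supported in $[-1,1]$ and positive on $(-1,0)$, such that

$$
-1-\eta\le\beta'\le\eta,\qquad\beta'(0)=-1-\eta,
$$

and such that $\beta''(s)<0$ wherever $s<0$ and $\beta'(s)\le-1$. This is a narrow, steep descent between two gentle ramps. There is exactly one $s_*<0$ with $\beta'(s_*)=-1$.

Let $\varphi$ be a smooth even bump supported in $[-1,1]$, with $\varphi(0)=1$, $\varphi''(0)<0$ and $\varphi'<0$ on $(0,1)$. Define $u_c\in(0,1)$ by $\varphi(u_c)=1/(1+\eta)$.

For each point $a$ chosen in Step 3 for setting $j$, define a trap by the potential

$$
-w\,\beta(s)\varphi(u),\qquad s=\frac{H_j(r)-H_j(a)}{w},\quad u=\frac{z_j(r)-z_j(a)}{\ell_j}. \tag{16}
$$

It occupies the curvilinear rectangle $|s|,|u|\le1$, and we will take $w\ll\ell_j$. Let $U$ be the sum of $U_0$, all these traps, and all their images under $G$ and $\mathbb Z^2$. It is smooth and square symmetric.

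The trap centres and their images are all distinct. Surround them by disjoint discs of a fixed small radius. Take $\ell_j$ and $w$ so small that each trap lies in the concentric disc of half that radius.

At setting $j$, the traps (16) built for $j$ and their lattice translates are called *active*. All others are *passive*. Inside an active trap the flow is exactly

$$
w\,\dot s=(1+\beta'\varphi)\,|\nabla H_j|^2,\qquad\ell_j^2\,\dot u=w\,\beta\varphi'\,|\nabla z_j|^2. \tag{17}
$$

It has four equilibria, all nondegenerate: a sink $(s_*,0)$, a source $(-s_*,0)$ and two saddles $(0,\pm u_c)$. Trajectories enter only through $s=-1$ and leave only through $s=1$. The quantity $|u|$ does not increase for $s<0$ and does not decrease for $s>0$. Two consequences follow.

*Capture.* For $u_1<u_c$, the rectangle $-1\le s\le0$, $|u|\le u_1$ is forward invariant, and its only equilibrium is the sink. As the flow is a gradient flow, every trajectory in this rectangle converges to the sink.

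*Passage.* A trajectory that crosses the trap must therefore have $|u|\ge u_c$ throughout, and hence $\dot s\ge0$. Fix $\varepsilon>0$. While $|u|\ge u_c+\varepsilon$, the rate $\dot s$ is at least of order $1/w$. That part of the crossing takes a time $O(w)$ and changes $u$ by $O(w^2)$. The rest changes $u$ by at most $2\varepsilon$, by monotonicity on each side of $s=0$. So the distance between entry and exit tends to zero uniformly as $w\to0$, however long the crossing takes.

*Step 5: passive traps are crossed quickly.* At setting $i$, consider a passive trap that is the image under $g$ of a trap centred at $a\in O_j$. In its disc the velocity is

$$
v_i(r)+\beta'\varphi\;gv_j(g^{-1}r)+O(w/\ell_j).
$$

This is arbitrarily close to the segment $\Sigma$ once $\eta$, the disc radius and $w/\ell_j$ are small.

By (ii), some function then increases at a rate bounded away from zero throughout the disc. For $i\ge j$ we can take $\pm H_j(g^{-1}r)$, which varies by $2w$ over the trap. For $i<j$ we take a linear function separating $\Sigma$ from zero, which varies by $O(\ell_j)$ over the trap. During one visit to the disc, the time spent in the trap is thus $O(w)$ for $i\ge j$ and $O(\ell_j)$ for $i<j$.

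*Step 6: verification of (H1) and (H2).* At setting $i$, let the *free time* of a trajectory be the time it spends outside all traps. Successive disc visits that meet a trap are separated by a fixed amount of free time. A free time $t$ therefore contains at most $C(1+t)$ such visits.

By Steps 4 and 5, each completed visit causes a displacement of at most $\epsilon$ inside the trap. Here $\epsilon$ can be made arbitrarily small at fixed $\ell_i$, by taking $\ell_{i+1},\dots,\ell_N$ small and then $w$ small. In the coordinates $(\theta_x,\theta_y)$ these displacements simply add. Consequently, a trajectory starting outside the active traps stays within $C\epsilon(1+t)$ of the unperturbed one at free time $t$, unless it remains in an active trap forever.

By density of the unperturbed trajectories and compactness of the torus, there is a time $t_*$, depending on $\ell_i$, with the following property. At some time in $[1,t_*]$, every unperturbed trajectory crosses the arc $s=0$, $|u|<u_c/2$ of an active trap. For small $\epsilon$, the perturbed trajectory enters that trap with $|u|<u_c$ and is captured, unless it has already been held in another one.

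Every trajectory therefore ends in an active trap and converges to an equilibrium. The stable sets of the saddles and sources have measure zero. This proves (H2).

The sink of the trap centred at $a_k$ is within $O(w)$ of $a_k$. For small $\ell_i$, leg $k$ keeps a positive distance from all active traps except the one at its end. For small $\epsilon$ and $w$, the trajectory from the mirror image of the sink follows this leg and is captured by that last trap. This proves (H1).

All requirements are met by fixing first the centres, $\eta$ and the discs, then $\ell_1,\ell_2,\dots,\ell_N$ in this order, and finally $w$. The Proposition now applies at every setting. By its robustness, $U$ may be replaced by a sufficiently long square symmetric partial sum of its Fourier series. ∎

### Proof of Theorem 2

The idea is that giant diffusion requires a trapping region that carries a current along the fast axis. Such a region must be disjoint from its $\sigma$-image. In two dimensions, this forces its current into a lattice direction.

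Enumerate the lattice directions and suppose the theorem is false. For each $k$ there is then an admissible system with $T<1/k$ that satisfies (9), and whose fast axis is farther than $e^{-c/(4T)}$ from each of the first $k$ directions. We will find one fixed lattice direction that is closer than this along a subsequence, which is a contradiction. We suppress $k$ and assume, after passing to a subsequence, that $Ae_\alpha$ converges and that $QU$ converges in $C^3$.

*Step 1: the landscape of the steady state.* The function $W_T=-T\ln\rho$ satisfies

$$
\partial_tW_T+b\cdot\nabla W_T+|\nabla W_T|^2=T\Delta W_T+T\,\nabla\!\cdot b. \tag{18}
$$

We use the classical semiconcavity argument for such equations [15]. Let $L\ge0$ be the maximum over $M$ of the largest eigenvalue of the spatial Hessian of $W_T$. Periodicity gives $|\nabla W_T|\le2L$. Differentiate (18) twice along the maximizing eigenvector and evaluate at the maximizing point, using the left time derivative. This gives $2L^2\le C(1+L)$, so $L\le C$. Hence

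$$
|\nabla W_T|\le C,\qquad(\partial_t+b\cdot\nabla)W_T\le CT.
$$

Mollifying (18) in $r$ on a scale $\varepsilon\le1$ further gives $|W_T(r,t)-W_T(r,t')|\le C(\varepsilon+|t-t'|/\varepsilon)$. The $W_T$ are thus equicontinuous, and they are bounded because $\rho$ is normalized.

Along a subsequence they converge uniformly to a continuous $W\ge0$, so that

$$
\rho=e^{-(W+o(1))/T}\quad\text{uniformly on }M. \tag{19}
$$

The limit $W$ is $\sigma$-invariant and does not increase along the limiting noise-free flow. Each connected component $\Omega$ of a set $\{W<h\}$ is therefore forward invariant. Moreover, trajectories starting in a compact subset of $\Omega$ stay in a compact subset of $\Omega$. Either $\sigma\Omega=\Omega$, or the two sets are disjoint.

*Step 2: topology.* We claim that if $\sigma\Omega\ne\Omega$, there is a nonzero $m\in\mathbb Z^2$ such that $m\cdot r$ has a single-valued branch on $\Omega$. The argument uses the distinction between annular and fully essential sets familiar from torus dynamics [16].

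Let $\Gamma\subset\mathbb Z^2\times\mathbb Z$ be the group of space and time winding numbers $(n,q)$ of loops in $\Omega$. The claim says that the vectors $n$ do not span the plane. Suppose they do. Then $\Gamma_0=\{n:(n,0)\in\Gamma\}$ has rank one or two.

A loop with $q=0$ can be lifted in time, and its points can be pushed forward by the flow to a common time. So every $n\in\Gamma_0$ is represented by a loop in any given time slice of $\Omega$. By symmetry the same holds for $\sigma\Omega$.

If $\Gamma_0$ has rank two, then $\Omega$ and $\sigma\Omega$ contain loops in the same slice with non-parallel windings. Such loops intersect, contradicting disjointness.

If $\Gamma_0$ has rank one, take a nonzero $m'$ orthogonal to it. On $\Gamma$ we then have $m'\cdot n=2\tau\lambda q$ for some constant $\lambda\ne0$. Hence $m'\cdot r-\lambda t$ is single-valued on $\Omega$, and $m'\cdot r+\lambda t$ is single-valued on $\sigma\Omega$. Each is bounded on compact subsets.

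Now lift a loop with nonzero winding in a slice of $\Omega$ to a periodic curve in the plane, and transport it by the flow. It stays in a strip $|m'\cdot r-\lambda t|\le C$ and separates the two sides of that strip. A trajectory of $\sigma\Omega$ moves the opposite way, so a suitable lift of it passes from one side to the other. It must meet the curve, again contradicting disjointness. The claim follows.

*Step 3: a tree of trapping regions.* Put $\delta=c/8$. Consider the levels $h=\delta,2\delta,\dots$, stopping at the first one with $h-\delta>\max W$. At each level keep the components $\Omega$ of $\{W<h\}$ that meet $\{W\le h-\delta\}$. By compactness there are finitely many.

Labelled by their levels, these components form a tree, reminiscent of the hierarchy of cycles in [13]. Its root is $M$. Every other $\Omega$ lies in a parent $\Omega'$ at level $h+\delta$.

Choose smooth cutoffs $0\le g_\Omega\le1$, compactly supported in $\Omega$ and equal to one on $\Omega\cap\{W\le h-\delta\}$. Take $g_\Omega$ to be $\sigma$-invariant when $\sigma\Omega=\Omega$. Define the current carried by $\Omega$ as

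$$
J_\Omega=\langle g_\Omega\,b\rangle .
$$

It vanishes when $\sigma\Omega=\Omega$, in particular at the root.

*Step 4: upper bounds on the currents.* Let $\Omega$ have level $h$. For every unit vector $\nu$ there is a number $\kappa_\Omega$ such that

$$
\|\nabla\psi\|_{L^2(\Omega)}+\|\psi-\kappa_\Omega\|_{L^2(\operatorname{supp}g_\Omega)}\lesssim e^{h/(2T)}\bigl(1+\sqrt{K(\nu)}\bigr). \tag{20}
$$

The bound on $\nabla\psi$ follows from (5) and (19). For the second term, consider a cylinder in $\Omega$, that is, a disc times a time interval. Let $\bar\psi(t)=\int\phi\,\psi\,dr$, where $\phi$ is a smooth weight of unit mass supported in the disc. Then

$$
\frac{d\bar\psi}{dt}=\int\bigl[T\nabla\phi\cdot\nabla\psi-\phi\,b\cdot(\nu+\nabla\psi)\bigr]dr .
$$

Together with the spatial Poincaré inequality, this shows that $\psi$ is within $C(1+\|\nabla\psi\|_{L^2})$ of a constant, in $L^2$ of the cylinder. Covering $\operatorname{supp}g_\Omega$ by finitely many such cylinders with connected union gives (20).

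Now apply (3) to $f=g_\Omega(\psi-\kappa_\Omega)$:

$$
\nu\cdot J_\Omega=\bigl\langle(\psi-\kappa_\Omega)\mathcal Lg_\Omega+2T\nabla g_\Omega\cdot\nabla\psi\bigr\rangle .
$$

The derivatives of $g_\Omega$ are supported where $W\ge h-\delta$. So (19) and (20) give

$$
|\nu\cdot J_\Omega|\lesssim e^{(\delta-h/2)/T}\bigl(1+\sqrt{K(\nu)}\bigr). \tag{21}
$$

If $\sigma\Omega\ne\Omega$, Step 2 allows us to apply (3) to $f=g_\Omega\,m\cdot r$ as well. In the same way,

$$
|m\cdot J_\Omega|\lesssim e^{(\delta-h)/T}. \tag{22}
$$

*Step 5: some current is large.* Let $\nu_1,\nu_2$ be the fast and slow unit eigenvectors, and take $\psi=\psi_{\nu_1}$. By (5) and (9), $K(\nu_1)/D_1\to1$.

Let $\tilde g_\Omega$ be $g_\Omega$ minus the cutoffs of the children of $\Omega$. These functions sum to one, and $\tilde g_\Omega$ is supported in $\operatorname{supp}g_\Omega\cap\{W\ge h-2\delta\}$. Inserting them in (5) gives

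$$
K(\nu_1)=\sum_\Omega\bigl\langle\tilde g_\Omega(\psi-\kappa_\Omega)\,\nu_1\cdot b\bigr\rangle+\sum_{\Omega\ne\text{root}}(\kappa_\Omega-\kappa_{\Omega'})\,\nu_1\cdot J_\Omega .
$$

By (19) and (20), the first sum has modulus $\lesssim e^{2\delta/T}\sqrt{D_1}\le e^{-c/(4T)}D_1$, which is negligible. Comparing (20) for $\Omega$ and $\Omega'$ on $\operatorname{supp}g_\Omega$ gives

$$
|\kappa_\Omega-\kappa_{\Omega'}|\lesssim e^{(h+\delta)/(2T)}\sqrt{D_1}.
$$

The tree is finite, so along a subsequence one fixed $\Omega$ satisfies

$$
|J_\Omega|\gtrsim e^{-(h+\delta)/(2T)}\sqrt{D_1}. \tag{23}
$$

In particular $J_\Omega\ne0$. Hence $\sigma\Omega\ne\Omega$, and (22) applies with a fixed $m$. Divide (21) for $\nu=\nu_2$, and (22), by (23). Using (5) and (9), we find

$$
\frac{|\nu_2\cdot J_\Omega|+|m\cdot J_\Omega|}{|J_\Omega|}\lesssim e^{(3\delta-c)/(2T)}=e^{-5c/(16T)} .
$$

To this accuracy, $J_\Omega$ is parallel both to the fast axis and to the lattice direction orthogonal to $m$. Since $5/16>1/4$, this is the required contradiction. ∎

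The derivation of (23) used only $D_1\ge e^{c/T}$. For a fixed system, exponential growth of $D_1$ therefore requires a trapping region disjoint from its $\sigma$-image. The spontaneous symmetry breaking invoked in [5] is thus necessary for the effect.

## Conclusions

We have characterized the axes along which an ac drive can produce exponentially large, anisotropic diffusion on a square lattice. Every finite set of lattice directions can be realized in one square symmetric potential and addressed by the amplitude or the coupling alone, on open sets of parameters. For a given lower bound on the Arrhenius exponent and given bounds on the forces and their derivatives, nothing more is possible. The limiting axes are then rational and finite in number.

Three limitations should be stated. First, the potentials of Theorem 1 are designed for the purpose and need not be sums of rotation-symmetric on-site terms. In particular, we have not proved the Arrhenius law at the Yukawa parameters simulated in [5]. Second, the constants $c$ and $\omega_0$ have not been estimated and may be very small. Third, the topological step of Theorem 2 is specific to the plane, so continuous steering of giant diffusion in three dimensions remains open.
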